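\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}

\title{Homogeneous sets and the degree of optimal $\chi$-binding functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine by how much decompositions by homogeneous sets and clique-separators can raise the degree of a polynomial $\chi$-binding function. Let $\rho=1.7286\ldots$ be the solution of $\zeta(\rho)=2$ with $\rho>1$. We prove the following:
\begin{enumerate}[\rm (i)]
\item If $\chi\le\omega^d$ holds in a hereditary class, then $\chi\le\omega^{d+\rho}$ holds in its closure under substitution and gluing along clique-separators. The constant $\rho$ cannot be replaced by a smaller one. For substitution alone, the earlier exponents were $3d+11$ and $2d+3$.
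\item If $f$ is a supermultiplicative $\chi$-binding function of the class, then $\omega^2f(\omega)$ is a $\chi$-binding function of the closure.
\item The optimal $\chi$-binding function of $(P_5,\bar P_5)$-free graphs is in $\Theta(\omega^{\log_2(5/2)})$. This closes a gap left by Fouquet, Giakoumakis, Maire, and Thuillier in 1995.
\item Every $(C_5,C_7,\ldots,bull)$-free graph satisfies $\chi\le 32\,\omega^{3/2}$, which improves the quadratic bound of Chudnovsky and Sivaraman.
\end{enumerate}
\end{abstract}

\section{Introduction}

Many hereditary classes are described by saying that each member is basic, has a homogeneous set, or has a clique-separator. To obtain an optimal $\chi$-binding function from such a description, one has to know what the two decompositions cost. Brause, Gei\ss er, and Schiermeyer~\cite{BGS} combined them to find optimal functions for subclasses of $P_5$-free graphs and of $(C_5,C_7,\ldots)$-free graphs. Their decomposition applies to classes whose critical graphs are joins of expansions of prime graphs, so that homogeneous sets need not be nested. Here we allow arbitrary nesting and determine its cost.

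The remainder of this section states the results and fixes notation. Section~2 collects known tools, and Section~3 develops the technique and proves the general upper bounds. The matching construction is in Section~4. We treat $(P_5,\bar P_5)$-free graphs in Section~5 and $bull$-free graphs in Section~6.

\subsection{Motivation and contribution}

For a hereditary class $\cG$, let $\cG^*$ be its closure under substitution. Let $\cG^\#\supseteq\cG^*$ be its closure under substitution, disjoint union, and gluing along clique-separators of modules. The last operation comes from~\cite{BGS} and includes gluing along cliques.

By a theorem of Lov\'asz~\cite{L}, substitution preserves perfection. For other classes the following is known.
\begin{itemize}
\item If $\chi\le\omega^d$ in $\cG$, then $\chi\le\omega^{3d+11}$ in $\cG^*$ (Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST}).
\item The exponent can be lowered to $2d+3$ (Bourneuf and Thomass\'e~\cite{BT}).
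\item If $f$ is a supermultiplicative $\chi$-binding function for $\cG$, then $\chi\le\omega^{\log_2\omega}f(\omega)$ in $\cG^*$~\cite{CPST}.
\end{itemize}
These bounds leave open whether substitution can multiply the degree. Our main result says that it adds at most an absolute constant, and it identifies the best constant. Let $\rho=1.7286\ldots$ be defined by
\[
\sum_{k=2}^\infty k^{-\rho}=1 .
\]

\begin{theorem}\label{thm_main}\leavevmode
\begin{enumerate}[\rm (i)]
\item Let $d\ge1$ be real, and let $\cG$ be a hereditary class with $\chi(G)\le\omega(G)^d$ for each $G\in\cG$. Then $\chi(G)\le\omega(G)^{d+\rho}$ for each $G\in\cG^\#$.
\item For each $\varepsilon>0$ and each sufficiently large $d$, there is a hereditary class $\cG$ with $\chi(G)\le\omega(G)^d$ for each $G\in\cG$ such that $\cG^*$ contains graphs $G$ of arbitrarily large clique number with $\chi(G)\ge\omega(G)^{d+\rho-\varepsilon}$.
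\end{enumerate}
\end{theorem}

For functions of faster growth, the factor $\omega^{\log_2\omega}$ can be replaced by $\omega^2$.

\begin{theorem}\label{thm_super}
If $f$ is a supermultiplicative $\chi$-binding function for a hereditary class $\cG$, then $\chi(G)\le\omega(G)^2f(\omega(G))$ for each $G\in\cG^\#$.
\end{theorem}

When the prime graphs of a class are understood, the technique gives sharper bounds. Write $f^\star_{\mathcal H}$ for the optimal $\chi$-binding function of the class of $\mathcal H$-free graphs. Fouquet, Giakoumakis, Maire, and Thuillier~\cite{FGMT} proved $f^\star_{\{P_5,\bar P_5\}}(\omega)\le\binom{\omega+1}{2}$ and gave examples with chromatic number at least $\omega^{\log_2(5/2)}$. Chudnovsky and Sivaraman~\cite{CSiv} proved the same quadratic upper bound for $(C_5,C_7,\ldots,bull)$-free graphs. We lower both exponents.

\begin{theorem}\label{thm_classes}
If $\omega\in\N_{>0}$ and $\delta=\log_2(5/2)=1.3219\ldots$, then
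\begin{enumerate}[\rm (i)]
\item $\frac25\,\omega^{\delta}\le f^\star_{\{P_5,\bar P_5\}}(\omega)\le\frac13(4\omega^{\delta}-1)$, and
\item $f^\star_{\{C_5,C_7,\ldots,bull\}}(\omega)\le 32\,\omega^{3/2}$.
\end{enumerate}
\end{theorem}

The class in (ii) contains all $(C_5,3K_1)$-free graphs. An exponent below $3/2$ would therefore improve the exponent of Erd\H os, Faudree, Rousseau, and Schelp~\cite{EFRS} for the Ramsey number $R(\{C_3,C_5\},K_t)$.

We do not determine the orders of $f^\star_{\{P_5\}}$ and $f^\star_{\{C_5,C_7,\ldots\}}$ themselves. The first is polynomially bounded by a theorem of Nguyen~\cite{N}. For the second, Chen, Hu, Wu, and Xu~\cite{CHWX} proved the bound $2^{4\omega(\log_2\omega)^2}$.

Two ingredients of our proofs come from earlier work. Chen, Wu, and Xu~\cite{CWX} proved $\chi\le\omega^2$ for $(P_5,C_5)$-free graphs by means of a weighted inequality of the kind used in Section~3, and the colouring by layers in Lemma~\ref{lem_layers} is their Lemma~3.2. The construction in Section~4 starts from that of Zykov~\cite{Z} and adds edges according to lengths of directed paths modulo a prime. That device is due to Carbonero et al.~\cite{CHMS}, Bria\'nski, Davies, and Walczak~\cite{BDW}, and Gir\~ao et al.~\cite{G+}.

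\subsection{Notation and terminology}

All graphs are finite and simple. We write $\bar G$ for the complement of $G$, $N(v)$ for the neighbourhood of a vertex $v$, and $[k]$ for $\{1,\ldots,k\}$. We set $M[v]=V(G)\setminus N(v)$ and $M(v)=M[v]\setminus\{v\}$. The \emph{bull} is a triangle with pendant edges at two of its vertices. It is self-complementary. An \emph{odd hole} is an induced odd cycle of length at least $5$, and an \emph{odd antihole} is the complement of one.

A function $f$ is a \emph{$\chi$-binding function} for a hereditary class if $\chi(G)\le f(\omega(G))$ for each of its graphs. We allow real values. We call $f$ \emph{supermultiplicative} if it is non-decreasing and $f(a)f(b)\le f(ab)$ for all $a,b\in\N_{>0}$.

A \emph{module} is a non-empty vertex set to which every other vertex is complete or anti-complete. It is a \emph{homogeneous set} if it is neither a single vertex nor the whole vertex set. A graph without homogeneous sets is \emph{prime}. To \emph{substitute} a graph $H$ for a vertex $v$ of $G$ is to replace $v$ by a copy of $H$ that is complete to $N(v)$ and anti-complete to $M(v)$. Every graph arises from its prime induced subgraphs by repeated substitution.

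Suppose that $G$ is the union of two proper induced subgraphs $G_1$ and $G_2$, and that $V(G_1)\cap V(G_2)$ can be partitioned into pairwise complete modules of $G$. Then $G$ is obtained from $G_1$ and $G_2$ by \emph{gluing along a clique-separator of modules}.

Let $q\colon V(G)\to\N_0$. We denote by $\omega_q(G)$ the largest $q$-weight of a clique. We denote by $\chi_q(G)$ the least number of colours needed to give each vertex $u$ a set of $q(u)$ colours so that adjacent vertices get disjoint sets.

\section{Preliminaries}

By the Strong Perfect Graph Theorem~\cite{CRST}, a graph is perfect if and only if it has no odd hole and no odd antihole. We also use the following facts on weighted colourings.

\begin{lemma}\label{lem_known}
Let $G$ be a graph and $q\colon V(G)\to\N_0$.
\begin{enumerate}[\rm (i)]
\item If $G$ is perfect, then $\chi_q(G)=\omega_q(G)$ {\rm\cite{L}}.
\item If $G\cong C_5$, then $\chi_q(G)=\max\{\omega_q(G),\lceil\frac12\sum_u q(u)\rceil\}$ {\rm\cite[Corollary~7]{BGS}}.
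\item If $G$ is obtained from $G_1$ and $G_2$ by gluing along a clique-separator of modules, then $\chi_q(G)=\max\{\chi_q(G_1),\chi_q(G_2)\}$ {\rm\cite[Lemma~8]{BGS}}.
\end{enumerate}
\end{lemma}

Now let $G$ arise by substituting $H$ for a vertex $v$ of $G'$. The colours used on $H$ constrain the other vertices exactly as the colours of a single vertex would. Hence, for $q,s\colon V(G)\to\N_0$,
\begin{equation}\label{eq_sub}
\chi_q(G)=\chi_{q'}(G')\quad\text{and}\quad\omega_s(G)=\omega_{s'}(G'),
\end{equation}
where $q'(v)=\chi_q(H)$, $s'(v)=\omega_s(H)$, and all other weights are unchanged.

The two applications rely on the next two results.

\begin{theorem}[Fouquet~\cite{F}]\label{thm_fouquet}
A prime $(P_5,\bar P_5)$-free graph that contains an induced $C_5$ is isomorphic to $C_5$.
\end{theorem}

\begin{theorem}[Chudnovsky and Safra~\cite{CSaf}]\label{thm_safra}
Let $C$ be an odd hole or an odd antihole of a $bull$-free graph $G$. If $V(G)\setminus V(C)$ contains a vertex complete to $C$ and a vertex anti-complete to $C$, then $G$ has a homogeneous set.
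\end{theorem}

\section{The technique}

We replace a $\chi$-binding function by a weighted inequality that survives the operations unchanged. Let $F\colon\N_{>0}\to[1,\infty)$ be non-decreasing, and set $F(0)=0$. We call a graph $G$ \emph{$F$-bounded} if
\[
\chi_q(G)\le F(\omega_s(G))
\]
for all $s\colon V(G)\to\N_{>0}$ and $q\colon V(G)\to\N_0$ with $q(u)\le F(s(u))$ for each $u\in V(G)$. Taking $s$ and $q$ equal to $1$ shows that an $F$-bounded graph satisfies $\chi(G)\le F(\omega(G))$.

\begin{lemma}\label{lem_closure}
If each graph of $\cG$ is $F$-bounded, then so is each graph of $\cG^\#$.
\end{lemma}
\begin{proof}
For disjoint union this is clear, and for gluing it follows from Lemma~\ref{lem_known}~(iii). For substitution, use the notation of~\eqref{eq_sub}. Since $H$ is $F$-bounded, we have $q'(v)\le F(s'(v))$. Since $G'$ is $F$-bounded, it follows that $\chi_q(G)=\chi_{q'}(G')\le F(\omega_{s'}(G'))=F(\omega_s(G))$.
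\end{proof}

It therefore suffices to pass once from an ordinary $\chi$-binding function to a weighted one.

\begin{lemma}\label{lem_layers}
Let $f$ be a non-decreasing $\chi$-binding function for a hereditary class $\cG$. If
\begin{equation}\label{eq_crit}
F(n-b)+\sum_{i=1}^{b}\bigl(F(i)-F(i-1)\bigr)f(\lfloor n/i\rfloor)\le F(n)
\end{equation}
for all integers $n,b$ with $1\le b\le n/2$, then each graph of $\cG$ is $F$-bounded.
\end{lemma}
\begin{proof}
Let $G\in\cG$, let $s$ and $q$ be as in the definition, and let $n=\omega_s(G)$. For real $y\ge0$, let $G_y$ be the subgraph induced by the vertices with $q(u)>y$. Let $P_1,P_2,\ldots$ be consecutive intervals of colours with $|P_j|=\chi(G_{j-1})$, and colour $G_{j-1}$ properly with $P_j$.

For a vertex $u$, let $m(u)$ be the maximum of $\min\{q(u),q(v)\}$ over $v\in N(u)$, with $m(u)=0$ if $u$ is isolated. Give $u$ its colours from $P_1,\ldots,P_{m(u)}$ together with the first $q(u)-m(u)$ colours outside these intervals. If $q(u)>m(u)$, then each neighbour $v$ has $m(v)=q(v)\le m(u)$ and so uses only colours of $P_1\cup\dots\cup P_{m(u)}$. Thus the colouring is proper, and
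\[
\chi_q(G)\le\max_{u\in V(G)}\Bigl(q(u)+\int_0^{m(u)}\chi(G_y)\,dy\Bigr).
\]

An isolated vertex contributes at most $F(n)$. For any other vertex $u$, choose $v\in N(u)$ with $m(u)=\min\{q(u),q(v)\}$, and let $b=\min\{s(u),s(v)\}$. Since $s(u)+s(v)\le n$, we have
\[
b\le n/2,\qquad q(u)\le F(n-b),\qquad m(u)\le F(b).
\]
If $y\ge F(i-1)$, then each vertex of $G_y$ has $s$-weight at least $i$, and so $\omega(G_y)\le\lfloor n/i\rfloor$. Hence the contribution of $u$ is at most the left-hand side of~\eqref{eq_crit}.
\end{proof}

By Lemmas~\ref{lem_closure} and~\ref{lem_layers}, both general upper bounds follow once we verify~\eqref{eq_crit}.

\begin{proof}[Proof of Theorem~\ref{thm_main}~{\rm(i)}]
Let $D=d+\rho$, $f(x)=x^d$, and $F(x)=x^D$. For $0<x\le i/n$ we have $\lfloor n/i\rfloor\le\lfloor1/x\rfloor$. Thus the left-hand side of~\eqref{eq_crit} is at most $n^Dh(b/n)$, where
\[
h(\beta)=(1-\beta)^D+\int_0^\beta\lfloor1/x\rfloor^d\,Dx^{D-1}\,dx .
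\]
On the interval $[\frac1{k+1},\frac1k]$, the function $h$ equals $(1-\beta)^D+k^d\beta^D$ plus a constant, so it is convex there. It therefore suffices to prove $h(1/k)\le1$ for each integer $k\ge2$. We have
\begin{align*}
\int_0^{1/k}\lfloor1/x\rfloor^d\,Dx^{D-1}\,dx
&=\sum_{j=k}^\infty j^{-\rho}\Bigl(1-\Bigl(\frac j{j+1}\Bigr)^{D}\Bigr)\\
&\le\Bigl(1-\Bigl(1-\frac1k\Bigr)^{D}\Bigr)\sum_{j=2}^\infty j^{-\rho}
=1-\Bigl(1-\frac1k\Bigr)^{D},
\end{align*}
which gives $h(1/k)\le 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_super}]
Let $F(x)=x^2f(x)$, $\beta=b/n$, and $k=\lfloor n/b\rfloor\ge2$. Group the terms of the sum in~\eqref{eq_crit} by the value of $\lfloor n/i\rfloor$. By supermultiplicativity, the sum is at most
\[
F(b)f(k)+\sum_{j=k+1}^nF(\lfloor n/j\rfloor)f(j)\le F(n)\Bigl(\beta^2+\sum_{j>k}\frac1{j^2-1/4}\Bigr)=F(n)\Bigl(\beta^2+\frac2{2k+1}\Bigr).
\]
Also $F(n-b)\le(1-\beta)^2F(n)$, so it remains to check that $\beta(1-\beta)\ge1/(2k+1)$. Since $\frac1{k+1}<\beta\le\frac12$ and $k\ge2$, we have
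\[
\beta(1-\beta)\ge\frac k{(k+1)^2}\ge\frac1{2k+1}.\qedhere
\]
\end{proof}

\section{Optimality of $\rho$}

In this section, we prove Theorem~\ref{thm_main}~(ii). The colouring in Lemma~\ref{lem_layers} pays separately for the vertices of weight $n/2,n/3,\ldots$. We construct graphs in which every colouring has to do so.

\begin{lemma}\label{lem_construction}
For each integer $m\ge2$, there is an integer $c$ with the following property. For all positive integers $t_2,\ldots,t_m$ and $w_2,\ldots,w_m$, there is a graph $Z$ with a vertex partition $L_2,\ldots,L_m$ such that, for $2\le k\le m$,
\begin{enumerate}[\rm (i)]
\item $\chi(Z[L_k])\le t_k$ and $\omega(Z[L_k])\le k$,
\item each triangle of $Z$ lies in one part,
\item each $K_k$-free induced subgraph of $Z[L_k]$ is $c$-colourable, and
\item $\chi_q(Z)\ge\sum_{j=2}^m t_jw_j$, where $q$ takes the value $w_j$ on $L_j$.
\end{enumerate}
\end{lemma}
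\begin{proof}
Fix a prime $p\ge m$, and let $c=(mp)^m$ and $T=t_2+\dots+t_m$. Split $[T]$ into consecutive intervals $J_2,\ldots,J_m$ with $|J_k|=t_k$. Set $a_i=w_k$ for $i\in J_k$, and let $N_i=a_1+\dots+a_i$.

We define digraphs $D_1,\ldots,D_T$ in which each vertex has a \emph{level}. The digraph $D_1$ is a single vertex of level $1$. To obtain $D_{i+1}$, take $N_i$ disjoint copies of $D_i$. For each choice of one vertex from every copy, add a new vertex of level $i+1$ with an arc from each chosen vertex to it.

Levels increase along arcs. Each new vertex is a sink with exactly one in-neighbour in each copy. By induction, there is therefore at most one directed path from any vertex $u$ to any vertex $v$. If this path exists, we denote its length by $\ell(u,v)$. Uniqueness gives $\ell(u,w)=\ell(u,v)+\ell(v,w)$ whenever the right-hand side is defined.

Let $L_k$ be the set of vertices of $D_T$ whose level is in $J_k$. We obtain $Z$ from the underlying graph of $D_T$ by joining $u,v\in L_k$ whenever $\ell(u,v)$ is defined and is congruent modulo $p$ to an element of $[k-1]$. We call this element the \emph{residue} of $uv$. An arc inside $L_k$ has residue $1$.

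(i) Each level is an independent set, so $\chi(Z[L_k])\le t_k$. Let $u_1,\ldots,u_r$ be a clique in $L_k$, ordered by level. By additivity of $\ell$, the edges $u_1u_2,\ldots,u_1u_r$ have distinct residues. Hence $r\le k$.

(ii) Let $u,v,w$ be a triangle, ordered by level. Then $\ell(u,w)\ge2$, so $uw$ is not an arc. Hence $u$ and $w$ lie in the same part. This part also contains $v$, since its levels form an interval.

(iii) Let $X\subseteq L_k$ induce a $K_k$-free graph, and let $r\in[k-1]$. Orient the edges of residue $r$ in $Z[X]$ towards the higher level. Choose $e\in[p-1]$ with $er\equiv1\pmod p$. If these edges contained a directed path $x_0x_1\ldots x_{(k-1)e}$, then $x_0,x_e,\ldots,x_{(k-1)e}$ would be a clique of size $k$. So all their directed paths have fewer than $mp$ edges. Label each vertex by the length of a longest such path ending in it. The ends of an edge of residue $r$ get different labels. Combining the labels for all $r$ colours $Z[X]$ properly with at most $c$ colours.

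(iv) Give each vertex of level $i$ the weight $a_i$. We show by induction that each weighted colouring of $D_i$ uses at least $N_i$ colours. This is clear for $i=1$. In a weighted colouring of $D_{i+1}$, each of the $N_i$ copies uses at least $N_i$ colours. We can therefore choose a vertex in each copy, and one colour on that vertex, so that the chosen colours are distinct. The new vertex adjacent to all chosen vertices needs $a_{i+1}$ further colours. Thus $\chi_q(Z)\ge N_T=\sum_j t_jw_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}~{\rm(ii)}]
We may assume $\varepsilon<1$. By the definition of $\rho$, there are $m\ge2$ and $\eta\in(0,\frac12)$ with
\[
(1-2\eta)\sum_{k=2}^mk^{-(\rho-\varepsilon/2)}\ge1 .
\]
Take $c$ from Lemma~\ref{lem_construction}. For all sufficiently large $d$, the integers $t_k=\lfloor(1-\eta)k^d\rfloor$ satisfy
\[
t_k\ge(1-2\eta)k^d\quad\text{and}\quad t_2+\dots+t_k+mc\le k^d\qquad(2\le k\le m).
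\]
Fix such a $d$. For these $t_k$ and each choice of $w_2,\ldots,w_m$, take the graph $Z$ of Lemma~\ref{lem_construction}. Let $\cG$ consist of all induced subgraphs of these graphs.

Let $G\in\cG$ have clique number $k\ge2$. By (i) and (ii) of the lemma, $k\le m$. Colour the vertices of $G$ in $L_j$ with $t_j$ colours if $j\le k$, and with $c$ colours if $j>k$, using disjoint palettes. This gives $\chi(G)\le k^d$. Edgeless graphs satisfy the bound trivially.

Let $g(n)$ be the largest chromatic number of a graph in $\cG^*$ with clique number at most $n$. It is finite by Theorem~\ref{thm_main}~(i). For $n\ge m$, take the graph $Z$ with $w_k=g(\lfloor n/k\rfloor)$. For each vertex of $L_k$, substitute a graph of $\cG^*$ with chromatic number $w_k$ and clique number at most $n/k$. A clique of $Z$ either has at most two vertices or consists of at most $k$ vertices of some $L_k$. Hence the resulting graph has clique number at most $n$. By~\eqref{eq_sub} and (iv),
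\[
g(n)\ge\sum_{k=2}^mt_k\,g(\lfloor n/k\rfloor).
\]

Let $D=d+\rho-\varepsilon/2$, so that $\sum_kt_kk^{-D}\ge1$. We claim that $g(n)\ge((n+1)/m)^D$ for all $n\ge1$. This holds for $n<m$ because $g(n)\ge1$. For $n\ge m$ it follows by induction from the recurrence and $\lfloor n/k\rfloor+1\ge(n+1)/k$.

Thus $g(n)\ge n^{d+\rho-\varepsilon}$ for all large $n$. By Theorem~\ref{thm_main}~(i), the graphs attaining $g(n)$ have unbounded clique number, which completes the proof.
\end{proof}

\section{$(P_5,\bar P_5)$-free graphs}

In this section, we prove Theorem~\ref{thm_classes}~(i). Let $F(x)=(4x^\delta-1)/3$ for $x\ge1$. By Lemma~\ref{lem_closure}, it suffices for the upper bound to show that each prime $(P_5,\bar P_5)$-free graph $G$ is $F$-bounded. Such a graph has no odd hole or odd antihole of length at least $7$. By Theorem~\ref{thm_fouquet}, it is therefore perfect or isomorphic to $C_5$.

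Let $s$ and $q$ be as in the definition of $F$-boundedness, and let $n=\omega_s(G)$. Since $F(x)+F(y)\le F(x+y)$, we have $\omega_q(G)\le F(n)$. This settles the perfect case.

Suppose that $G\cong C_5$. The vector $(s(u)/n)_u$ lies in the polytope
\[
\{x\ge0: x_u+x_v\le1\text{ for each }uv\in E(G)\}.
\]
Its vertices are the incidence vectors of independent sets and the vector with all entries $\frac12$. The convex function $\sum_ux_u^\delta$ is at most $2$ at each of them, since $5\cdot2^{-\delta}=2$. Hence
\[
\Bigl\lceil\frac12\sum_uq(u)\Bigr\rceil\le\frac12\Bigl(\frac{8n^\delta-5}3+1\Bigr)=F(n),
\]
and Lemma~\ref{lem_known}~(ii) shows that $G$ is $F$-bounded.

The lower bound is that of~\cite{FGMT}. The class is closed under substitution because $P_5$ and $\bar P_5$ are prime. Start with $K_1$, and repeatedly substitute the current graph for all vertices of $C_5$. After $j$ steps, the graph has $5^j$ vertices, and its clique number and independence number equal $2^j$. Take $j=\lfloor\log_2\omega\rfloor$ and add a disjoint $K_\omega$. The result has clique number $\omega$ and chromatic number at least $(5/2)^j\ge\frac25\omega^\delta$. \qed

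\section{$bull$-free graphs}

In this section, we prove Theorem~\ref{thm_classes}~(ii). The first lemma is the structural fact behind the quadratic bound of~\cite{CSiv}. We include a proof for completeness.

\begin{lemma}\label{lem_rows}
If $G$ is a prime $(C_5,C_7,\ldots,bull)$-free graph, then $G[M(v)]$ is perfect for each $v\in V(G)$.
\end{lemma}
\begin{proof}
Otherwise some $M(v)$ contains an odd antihole $C$ of length $m\ge7$. Since $G$ is connected, there is an edge $uz$ outside $C$ such that $u$ is anti-complete to $C$ and $z$ has a neighbour in $C$. By Theorem~\ref{thm_safra}, $z$ is not complete to $C$.

We now argue in $\bar G$, which is also $bull$-free. There $C$ is a hole $c_1\ldots c_m$, and $u$ is complete to $C$ and non-adjacent to $z$. We may assume that $z$ is adjacent to $c_1$ and not to $c_2$. Then $z$ is adjacent to $c_j$ for $4\le j\le m-1$, as otherwise $\{u,c_1,c_2,z,c_j\}$ induces a bull. If $z$ is adjacent to $c_3$, then $\{z,c_3,c_4,c_2,c_6\}$ induces a bull. If it is not, then $\{z,c_4,c_5,c_3,c_1\}$ induces a bull. Both cases are impossible.
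\end{proof}

Let $\mathcal B$ be the hereditary class of $(C_5,C_7,\ldots,bull)$-free graphs in which $M(v)$ induces a perfect graph for each vertex $v$. These graphs have a second family of perfect subgraphs.

\begin{lemma}\label{lem_second}
Let $G\in\mathcal B$, let $v\in V(G)$, and let $Q\subseteq M(v)$ be a clique. The set $A$ of neighbours of $v$ that are not complete to $Q$ induces a perfect graph.
\end{lemma}
\begin{proof}
Otherwise $A$ contains an odd antihole $c_1\ldots c_m$, in which consecutive vertices are non-adjacent. Let $z_1,z_2\in Q$ be non-neighbours of $c_1,c_2$, respectively. One of them, say $z$, is adjacent to neither $c_1$ nor $c_2$, since otherwise $vc_1z_2z_1c_2$ is an induced $C_5$.

If $z$ is adjacent to neither $c_i$ nor $c_{i+1}$, then it is not adjacent to $c_{i+2}$, since otherwise $\{v,c_i,c_{i+2},c_{i+1},z\}$ induces a bull. So the antihole lies in $M(z)$, contrary to $G\in\mathcal B$.
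\end{proof}

By Lemmas~\ref{lem_closure} and~\ref{lem_rows}, the next lemma implies Theorem~\ref{thm_classes}~(ii).

\begin{lemma}
Each $G\in\mathcal B$ is $F$-bounded for $F(x)=32x^{3/2}$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$. Let $s$ and $q$ be as in the definition, let $n=\omega_s(G)$, and write $\varphi(x)=x^{3/2}$. The \emph{size} of a vertex $u$ is $s(u)/n$, and the size of a clique is the sum of the sizes of its vertices. The \emph{cost} of $X\subseteq V(G)$ is $\chi_q(G[X])/F(n)$. We show that $V(G)$ has cost at most $1$.

Suppose that each clique in $X\subsetneq V(G)$ has size at most $y$. By induction, $X$ has cost at most $\varphi(y)$. If $G[X]$ is perfect and all vertex sizes are at most $a$, then the cost is also at most $\sqrt a\,y$, by Lemma~\ref{lem_known}~(i). We further use
\begin{equation}\label{eq_phi}
\varphi(1-x)\le1-x(3-x)/2\qquad(0\le x\le1),
\end{equation}
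which follows from $\sqrt{1-x}\le1-x/2$.

Let $v$ be a vertex of largest size $a$. Let $Q\subseteq M(v)$ be a clique of largest size $y$, with $y=0$ if $M(v)$ is empty. The set $M[v]$ induces a perfect graph, and each clique in $N(v)$ has size at most $1-a$.

If $y\le\sqrt a\,(3-a)/2$, then $M[v]$ has cost at most $\sqrt a\max\{a,y\}\le a(3-a)/2$. Since $N(v)$ has cost at most $\varphi(1-a)$, we are done by~\eqref{eq_phi}. So assume
\begin{equation}\label{eq_y}
y>\sqrt a\,(3-a)/2 .
\end{equation}
Let $A$ be as in Lemma~\ref{lem_second}, and let $B=N(v)\setminus A$. As $B$ is complete to $Q$, it has cost at most $\varphi(1-y)$.

\medskip
\noindent\textit{Case 1: $a\le1/3$.}

Let $\sigma=\sqrt a$. Colouring $M[v]$, $A$, and $B$ with disjoint palettes costs at most
\[
\sigma(y+1-a)+\varphi(1-y).
\]
This is convex in $y$, and $4\sigma/3\le y\le1$ by~\eqref{eq_y}. At $y=1$, it equals $\sigma(2-\sigma^2)\le5/(3\sqrt3)<1$. At $y=4\sigma/3$, it is at most $1-\sigma(1-\frac{20}9\sigma+\sigma^2)$ by~\eqref{eq_phi}. The expression in brackets is positive for $\sigma\le1/\sqrt3$, so this value is less than $1$ as well.

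\medskip
\noindent\textit{Case 2: $a\ge2/3$.}

By convexity of $\varphi$ and Lemma~\ref{lem_known}~(i), the set $M[v]$ has cost at most $\varphi(a)+\varphi(1-a)$. The total cost is thus at most $\varphi(a)+2\varphi(1-a)$. This convex function is at most $1$ at $a=2/3$ and at $a=1$.

\medskip
\noindent\textit{Case 3: $1/3<a<2/3$.}

Here $y>2/3$ by~\eqref{eq_y}. Let
\[
r=\begin{cases}\varphi(a)+\varphi(1-2a)&\text{if }a\le1/2,\\ \varphi(1-a)&\text{if }a>1/2,\end{cases}
\qquad\text{and}\qquad r_0=\varphi(1/3)+\varphi(2/3-a).
\]
For numbers $x_i\in[0,a]$, convexity of $\varphi$ gives the following.
\begin{enumerate}[\rm (a)]
\item If $\sum x_i\le1-a$, then $\sum\varphi(x_i)\le r$. If in addition no $x_i$ exceeds $1/3$, then $\sum\varphi(x_i)\le r_0$.
\item If $\sum x_i\le1$, then $\sum\varphi(x_i)\le\varphi(a)+r$. If in addition at most one $x_i$ exceeds $1/3$, then $\sum\varphi(x_i)\le\varphi(a)+r_0$.
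\end{enumerate}
Moreover, $\varphi(1/3)\le r_0\le r\le2\varphi(1/3)$. Let $t=\lfloor(r-r_0)F(n)\rfloor$ and $\tau=t/F(n)$. Then $t\ge0$ and
\[
r-r_0-\tfrac1{32}\le\tau\le r-r_0\le\varphi(1/3).
\]

The set $W$ of vertices of size greater than $1/3$ contains no triangle and no odd hole. So $G[W]$ has a bipartition. Let $I$ be the side that does not contain $v$, and note that $N(v)\cap W\subseteq I$. Reserve $t$ colours for $I$, and give each $u\in I$ exactly $\min\{q(u),t\}$ of them. Let $q'(u)$ be the number of colours that a vertex $u$ still needs. For $u\in I$ we have $q'(u)/F(n)\le\varphi(s(u)/n)-\tau$.

A clique in $A$ either meets $I$ or avoids $W$. By (a),
\[
\omega_{q'}(G[A])/F(n)\le r-\tau .
\]
A clique in $M[v]$ has size at most $y$, and it either meets $I$ or has at most one vertex in $W$. Apply (b) to its vertex sizes together with the number $1-y<1/3$. This gives
\[
\omega_{q'}(G[M[v]])/F(n)+\varphi(1-y)\le\varphi(a)+r-\tau .
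\]
Both $G[A]$ and $G[M[v]]$ are perfect. Using disjoint palettes for the reserved colours, for $A$, for $M[v]$, and for $B$, we obtain a total cost of at most
\[
\tau+(r-\tau)+(\varphi(a)+r-\tau)\le\varphi(a)+r+r_0+\tfrac1{32}.
\]
As a function of $a$, the sum $\varphi(a)+r+r_0$ is convex on $[\frac13,\frac12]$ and on $[\frac12,\frac23]$. Its values at $\frac13$, $\frac12$, and $\frac23$ are less than $0.963$, $0.968$, and $0.930$, respectively. Each is below $31/32$, so the total cost is less than $1$.
\end{proof}

\end{document}
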